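\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cn}[1]{\| #1 \|_{\mathrm{cut}}}

\begin{document}

\title[Critical Spin Chains in Polynomial Time]{A Polynomial-Time Algorithm for the Low-Energy States\\[5pt] of Critical Reflection Positive Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a deterministic polynomial-time algorithm for the ground states and the low-lying spectrum of translation-invariant, reflection positive quantum spin chains whose entropy density is at most linear in the temperature. No spectral gap is assumed. Under the same condition, the logarithmic negativity of an interval in a ground state grows at most logarithmically with its length.
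\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Matrix product states (MPS) and the density matrix renormalization group \cite{White} work well for quantum spin chains, even at critical points. Yet computing the ground state energy of a general chain is intractable under standard complexity assumptions \cite{AGIK}, and translation invariance does not remove the difficulty \cite{GI}. One would therefore like to know which physical properties make a chain tractable. A spectral gap is one such property. It implies an area law \cite{Hastings} and leads to polynomial-time algorithms for the ground state \cite{LVV} and for the energy density \cite{Huang}.

The corresponding problem for critical chains has remained open. Verstraete and Cirac \cite{VC} showed that polynomial bond dimension suffices if a R\'enyi entropy of order less than one grows logarithmically. This takes the entanglement bound as an input, and it gives no guaranteed way to find the state. Arad, Landau, Vazirani and Vidick \cite{ALVV} obtained an $n^{O(\log n)}$ algorithm for chains of $n$ sites with polynomially many eigenvalues in a window of constant width above the ground state. Conformal critical points do not meet this condition: the XX chain already has $e^{c\sqrt n}$ such eigenvalues. A different line of work bounds entanglement in terms of the specific heat \cite{BC,GA}; see \cite{SM} for a heuristic treatment. For a chain with linear specific heat, the rigorous bounds of this kind grow like a power of the length.

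In this paper we solve the problem for reflection positive chains. The only further hypothesis is that the free energy per site of the infinite chain lies within $O(T^2)$ of its value at temperature zero. This is the behavior predicted at every conformal critical point \cite{Affleck,BCN}. We deduce a logarithmic bound on the R\'enyi entropy of order $1/2$, and we construct an algorithm that finds all states within $O(n^{-1}\log n)$ of the ground state energy in polynomial time. We do not prove the hypothesis for any interacting critical chain. Its status in examples is discussed in Section~\ref{subsec:apps}.

The algorithm merges subspaces along a binary tree, following the method of viable sets of \cite{LVV,ALVV}. The new step is the rule for deciding which states of a block to keep. We join the block to its mirror image and evolve the resulting ring for an imaginary time equal to the length of the block. Rank reduction is done by the soft thresholding of Bachmayr and Schneider \cite{BS}, which we review in the Appendix. The main results are stated in Section~\ref{sec:chains}.

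\section{Reflection Positive Spin Chains}\label{sec:chains}

The argument has two parts. The first converts the thermodynamic hypothesis into bounds on the imaginary-time evolution of a block. The second turns these bounds into an algorithm. We describe the setting and the results in Section~\ref{subsec:setup}, and their consequences in Section~\ref{subsec:apps}.

\subsection{Set-Up and Main Results}\label{subsec:setup}

Each site carries the Hilbert space $\C^q$. Let $h$ be a real symmetric $q\times q$ matrix. Let $c_1,\dots,c_r$ be real $q\times q$ matrices with $c_\mu^T=s_\mu c_\mu$, where $s_\mu\in\{1,-1\}$. On a ring of $n\ge2$ sites we consider
\begin{equation}\label{eq:H}
H_n=\sum_{x\in\Z/n\Z}\Big(h_x-\sum_{\mu=1}^r c_{\mu,x}\,c_{\mu,x+1}\Big).
\end{equation}
This is the standard form of a Hamiltonian that is reflection positive with respect to bonds \cite{DLS,FILS}. Fix $J\ge1$ with $\|h\|+\sum_\mu\|c_\mu\|^2\le J$. Throughout, $C$ denotes positive constants that depend only on $q$, $r$ and $J$.

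Let $E_0(n)$ be the smallest eigenvalue of $H_n$. The limits
\begin{equation}\label{eq:g}
e_0=\lim_{n\to\infty}\frac{E_0(n)}{n},\qquad
g(\beta)=\lim_{n\to\infty}\frac1n\log\Tr e^{-\beta(H_n-E_0(n))}
\end{equation}
exist by the usual subadditivity argument. The function $g$ is non-increasing, and $0\le g\le\log q$. The free energy per site at temperature $T$ is $f(T)=e_0-Tg(1/T)$.

\begin{assumption}\label{ass}
There is $\kappa\ge0$ such that $g(\beta)\le\kappa/\beta$ for all $\beta\ge1$.
\end{assumption}

Equivalently, $f(T)\ge e_0-\kappa T^2$ for $T\le1$. This holds if the entropy per site is at most $2\kappa T$. The assumption concerns only the thermodynamic limit. It places no explicit condition on gaps, degeneracies or correlations of finite rings.

For $E\ge0$, let $\cS_n(E)$ be the span of the eigenvectors of $H_n$ with eigenvalue at most $ne_0+E$. We will see in Lemma~\ref{lem:energy} that
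\begin{equation}\label{eq:casimir}
ne_0-\frac Cn\le E_0(n)\le ne_0\qquad\text{for even } n.
\end{equation}
So for even $n$, the space $\cS_n(E)$ contains all eigenvectors with excitation energy at most $E$.

An \emph{arc} is a set of consecutive sites. For an arc $A$ and a vector $\psi$, let $\|\psi\|_{1,A}$ be the sum of the Schmidt coefficients of $\psi$ with respect to $A$ and its complement. If $\psi$ is normalized, then
\begin{equation}
\cN_A(\psi)=2\log\|\psi\|_{1,A}
\end{equation}
is its logarithmic negativity. It equals the R\'enyi entanglement entropy of order $1/2$, and it bounds the von Neumann entanglement entropy from above \cite{VW}.

\begin{thm}\label{thm:ent}
Suppose that Assumption~\ref{ass} holds. Let $n$ be even, let $E\ge0$, and let $A$ be an arc of $w\le n/2$ sites. Then every unit vector $\psi\in\cS_n(E)$ satisfies
\begin{equation}
\cN_A(\psi)\le C(1+\kappa)\log(2w)+2wE.
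\end{equation}
For ground states one may take $E=0$.
\end{thm}

The order $\log w$ is optimal, since the von Neumann entropy of the XX chain already grows at this rate \cite{JK}.

By an MPS of bond dimension $D$ we mean a vector whose Schmidt rank across each cut $\{1,\dots,j\}\,|\,\{j+1,\dots,n\}$ is at most $D$, stored in the usual way as a product of matrices. We measure running time in operations on real numbers, and we count a singular value decomposition of a $d\times d$ matrix as $O(d^3)$ operations.

\begin{thm}\label{thm:alg}
Fix $q$, $r$, $J$, $\kappa$ and $b\ge0$. There is a deterministic algorithm with the following property. Its input is a chain \eqref{eq:H} satisfying Assumption~\ref{ass}, an even number $n$, and $\varepsilon\in(0,1/2)$. After at most
\begin{equation}\label{eq:time}
(n/\varepsilon)^{C(1+\kappa+b)}
\end{equation}
operations it returns a list of matrix product states whose span $V$ satisfies
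\begin{equation}
\operatorname{dist}(\psi,V)\le\varepsilon\qquad\text{for all unit vectors }\psi\in\cS_n(b\,n^{-1}\log n).
\end{equation}
\end{thm}

In particular, the length of the list and the bond dimensions are bounded by \eqref{eq:time}. Both theorems are proved in Section~\ref{sec:proof}, using Section~\ref{sec:fold} and the Appendix.

\subsection{Applications}\label{subsec:apps}

Diagonalizing $H_n$ within $V$ gives the low-lying spectrum. At a conformal critical point, the excitation energies of order $1/n$ are the ones that determine the scaling dimensions. Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $H_n$, counted with multiplicity.

\begin{cor}[Low-Lying Spectrum]\label{cor:spec}
In the setting of Theorem~\ref{thm:alg}, and within a bound of the form \eqref{eq:time}, one can compute orthonormal matrix product states $\varphi_1,\varphi_2,\dots$ such that
\begin{equation}
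\lambda_k\le\langle\varphi_k,H_n\varphi_k\rangle\le\lambda_k+\varepsilon
\qquad\text{whenever }\lambda_k\le\lambda_1+b\,n^{-1}\log n.
\end{equation}
If $\Delta_n$ is the gap above the ground space of $H_n$, then $\varphi_1$ is within $(\varepsilon/\Delta_n)^{1/2}$ of that space.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:alg} with accuracy $\delta=\varepsilon/(4nJ)$. Overlaps of matrix product states and matrix elements of $H_n$ between them can be computed in polynomial time \cite{Sch}. We can therefore compute the eigenvectors $\varphi_k$ of the compression of $H_n$ to $V$. Each is a sum of polynomially many of the listed states, hence an MPS of polynomial bond dimension.

Let $\psi$ be a unit vector in the span of the first $k$ eigenvectors of $H_n$. Its projection onto $V$ is non-zero, and after normalization it lies within $2\delta$ of $\psi$. Since $\|H_n\|\le nJ$, the normalized projection has energy at most $\lambda_k+4nJ\delta$. The min-max principle gives both inequalities. The last claim follows from the energy bound for $\varphi_1$.
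\end{proof}

\begin{cor}[Infinite Chain]\label{cor:inf}
Suppose that Assumption~\ref{ass} holds. Then $e_0$ can be computed within $\varepsilon\in(0,1/2)$ in $\varepsilon^{-C(1+\kappa)}$ operations. Moreover, for every $D\ge1$ there is a periodic MPS on $\Z$ of bond dimension at most $D$ whose energy per site is at most $e_0+CD^{-\theta}$, where $\theta=1/(C(1+\kappa))$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:casimir} and Corollary~\ref{cor:spec}, with $n$ of order $\varepsilon^{-1/2}$. For the second, take $\varphi_1$ with $\varepsilon=1/4$ and $b=0$, and repeat it periodically as a tensor product. The bond dimension is at most $n^{C(1+\kappa)}$, and the energy per site is at most $e_0+(1+2J)/n$. Choose $n$ as large as $D$ allows. If no even $n$ is allowed, a product state suffices.
\end{proof}

The second claim is a rigorous upper bound of the power-law form predicted by finite-entanglement scaling \cite{PMTM}. We do not obtain the predicted exponent.

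The class \eqref{eq:H} contains the following models.

\smallskip
(a) For any spin and even $n$, consider the antiferromagnet
\[
\sum_x\big(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}+\Delta S^3_xS^3_{x+1}+a(S^3_x)^2\big),\qquad \Delta\ge0,\quad a\in\R.
\]
Rotating every second spin by $\pi$ about the second axis brings it to the form \eqref{eq:H}, with $(c_1,c_2,c_3)=(S^1,iS^2,\sqrt\Delta S^3)$. This includes the Heisenberg chain.

\smallskip
(b) The ferromagnetic quantum Ising, Potts, Ashkin--Teller and Blume--Capel chains have the form \eqref{eq:H} with diagonal $c_\mu$.

\smallskip
(c) One may couple finitely many chains of the form \eqref{eq:H} by an arbitrary real symmetric Hamiltonian on each rung. No integrability is needed, and the signs of the matrix elements of $h$ are unrestricted.

\smallskip
For the XX chain and the critical Ising chain, $g(\beta)=\frac1{2\pi}\int_{-\pi}^{\pi}\log(1+e^{-\beta\omega(k)})\,dk$, where the dispersion $\omega$ vanishes linearly at finitely many points. So Assumption~\ref{ass} holds. For the critical spin-$1/2$ XXZ and Heisenberg chains it has been derived from the Bethe ansatz \cite{Kl}; see \cite{FGK} for progress toward a rigorous version of that method. For a general critical chain with central charge $c$ and velocity $v$, conformal field theory predicts $g(\beta)\sim\pi c/(6v\beta)$ \cite{Affleck,BCN}. Remark~\ref{rem:general} explains what our proofs give under weaker bounds on $g$. They do not cover chains without reflection positivity.

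\section{The Folded Semigroup and Its Norms}\label{sec:fold}

This section leads up to Proposition~\ref{prop:X}, which is the only place where thermodynamics enters. Folding a ring of $2w$ sites turns its vectors into operators on $w$ sites, and it turns $e^{-\beta H_{2w}}$ into a completely positive map. Let $X_w(\beta)$ be the image of the identity under this map. In Section~\ref{subsec:folding} we show that these operators control the entanglement of a block in a ring of \emph{any} length. In Section~\ref{subsec:transfer} we estimate how they change with $\beta$ and with $w$. In Section~\ref{subsec:doubling} we find that doubling both parameters costs only a constant factor.

From now on we replace $h$ by $h-e_0$, so that
\begin{equation}
e_0=0\qquad\text{and}\qquad g(\beta)=\lim_{n\to\infty}\frac1n\log\Tr e^{-\beta H_n}.
\end{equation}
This at most doubles $J$. The shift is made only in the analysis, and the algorithm will not need to know $e_0$.

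\subsection{Folding}\label{subsec:folding}

We first discretize imaginary time. Let $I=\{0,1,\dots,r\}$ and $s_0=1$. For $\delta\ge0$ define
\begin{equation}\label{eq:W}
W^{00}=1-\delta h,\qquad W^{0\mu}=W^{\mu0}=\sqrt\delta\,c_\mu,\qquad W^{\mu\nu}=0\qquad(\mu,\nu\ge1).
\end{equation}
These matrices are real, and they satisfy $W^{ab}=W^{ba}$ and $(W^{ab})^T=s_as_bW^{ab}$. Set
\[
L_w^{ab}=\sum_{a_1,\dots,a_{w-1}\in I}W^{aa_1}\otimes W^{a_1a_2}\otimes\dots\otimes W^{a_{w-1}b},
\qquad M_n=\sum_{a\in I}L_n^{aa}.
\]
For fixed $n$ we have $M_n=1-\delta H_n+O(\delta^2)$. Hence $M_n^t\to e^{-\beta H_n}$ as $t\to\infty$ with $\delta=\beta/t$. We always take this limit with all lengths fixed.

For $\ba,\bb\in I^t$ let $R_w^{\ba\bb}=L_w^{a_1b_1}\cdots L_w^{a_tb_t}$. Cutting the ring into two arcs gives
\begin{equation}\label{eq:split}
M_{w+w'}^t=\sum_{\ba,\bb}R_w^{\ba\bb}\otimes R_{w'}^{\bb\ba}.
\end{equation}
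Let $\vartheta$ be the unitary that reverses the order of $w$ sites. Write $\bar\ba$ for the reversed sequence, and put $s(\ba)=\prod_ys_{a_y}$. The two symmetries of $W$ give
\begin{equation}\label{eq:sym}
\vartheta R_w^{\bb\ba}\vartheta=R_w^{\ba\bb},\qquad
(R_w^{\ba\bb})^T=s(\ba)s(\bb)R_w^{\bar\ba\bar\bb}.
\end{equation}

Identify vectors on $2w$ sites with operators on $w$ sites by $u\otimes\vartheta v\mapsto uv^T$. The vector norm becomes the Hilbert--Schmidt norm $\|\cdot\|_2$. By \eqref{eq:split} and \eqref{eq:sym}, the operator $e^{-\beta H_{2w}}$ becomes the completely positive map
\begin{equation}
\Phi_w^\beta(Y)=\lim_{t\to\infty}\sum_{\ba,\bb}R_w^{\ba\bb}\,Y\,(R_w^{\ba\bb})^T.
\end{equation}
Using \eqref{eq:sym} again, we obtain two expressions for the positive operator
\begin{equation}\label{eq:X}
X_w(\beta):=\Phi_w^\beta(1)=\lim_{t\to\infty}\sum_{\ba,\bb}R_w^{\ba\bb}(R_w^{\ba\bb})^T
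=\lim_{t\to\infty}\sum_{\ba,\bb}(R_w^{\ba\bb})^TR_w^{\ba\bb}.
\end{equation}
For operators, $\|\cdot\|$ without a subscript is the operator norm.

\begin{lemma}\label{lem:block}
Let $A$ be an arc of $w\ge1$ sites in a ring of $n=w+w'$ sites, where $w'\ge1$. Let $P$ and $Q$ be orthogonal projections acting on $A$. For every $\beta\ge0$ and every vector $\varphi$,
\begin{align}
\|Qe^{-\beta H_n}P\varphi\|&\le\|Q\Phi_w^\beta(P)Q\|^{1/2}\,\|X_{w'}(\beta)\|^{1/2}\,\|\varphi\|,\label{eq:b1}\\
\|e^{-\beta H_n}\varphi\|_{1,A}&\le(\Tr X_w(\beta))^{1/2}\,\|X_{w'}(\beta)\|^{1/2}\,\|\varphi\|,\label{eq:b2}\\
\|e^{-\beta H_n}\varphi\|_{1,A}&\le\|X_w(\beta)\|^{1/2}\,\|X_{w'}(\beta)\|^{1/2}\,\|\varphi\|_{1,A}.\label{eq:b3}
\end{align}
\end{lemma}

\begin{proof}
We work at finite $t$ and pass to the limit by \eqref{eq:X}. Write \eqref{eq:split} as $\sum_iF_i\otimes G_i$. Regard $\varphi$ as a matrix whose rows correspond to $A$ and whose columns correspond to the complement. Then $\|\cdot\|_{1,A}$ is the trace norm, and
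\[
M_n^t\varphi=\sum_iF_i\,\varphi\,G_i^T=\mathbf F\mathbf G.
\]
Here $\mathbf F$ is the block row with entries $F_i$, and $\mathbf G$ is the block column with entries $\varphi G_i^T$. They satisfy
\[
\mathbf F\mathbf F^*=\sum_iF_iF_i^T,\qquad
\|\mathbf G\|_2^2\le\Big\|\sum_iG_i^TG_i\Big\|\,\|\varphi\|_2^2.
\]
Thus \eqref{eq:b2} follows from $\|\mathbf F\mathbf G\|_1\le\|\mathbf F\|_2\|\mathbf G\|_2$. For \eqref{eq:b1}, replace $F_i$ by $QF_iP$ and use $\|\mathbf F\mathbf G\|_2\le\|\mathbf F\|\,\|\mathbf G\|_2$.

By the Schmidt decomposition, it is enough to prove \eqref{eq:b3} for $\varphi=u\otimes v$. In that case the trace norm is at most $\sum_i\|F_iu\|\,\|G_iv\|$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The spatial transfer matrix}\label{subsec:transfer}

For $m$ time steps, define a matrix $\mathcal T$ indexed by $\ba,\bb\in I^m$ through
\[
\mathcal T_{\ba\bb}=\Tr\big(W^{a_1b_1}\cdots W^{a_mb_m}\big).
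\]
This is a version of the quantum transfer matrix \cite{Suzuki}. It is real and symmetric. Summing over the indices column by column gives
\begin{equation}\label{eq:T}
\Tr R_w^{\ba\bb}=(\mathcal T^w)_{\ba\bb},\qquad \Tr M_\ell^m=\Tr\mathcal T^\ell.
\end{equation}
For even $\ell$, the last expression is the $\ell$-th power of the Schatten norm $\|\mathcal T\|_\ell$.

Our first use of $\mathcal T$ is to prove \eqref{eq:casimir}. The lower bound combines the chessboard estimate \cite{FILS} with sine-square weights like those of \cite{GKN}. Put $\gamma=\pi^2J/2$.

\begin{lemma}\label{lem:energy}
For even $n$ we have $-\gamma/n\le E_0(n)\le0$.
\end{lemma}

\begin{proof}
For even $\ell\ge n$ we have $\|\mathcal T\|_n\ge\|\mathcal T\|_\ell$. Take $m=t$, let $t\to\infty$, and then let $\ell\to\infty$. This gives $\Tr e^{-\beta H_n}\ge e^{ng(\beta)}\ge1$ for all $\beta$. Hence $E_0(n)\le0$.

For the lower bound, take weights $\alpha_x\ge0$ on a ring of even length $\ell>n$, and set
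\[
H(\alpha)=\sum_x\Big(\alpha_x^2h_x-\alpha_x\alpha_{x+1}\sum_\mu c_{\mu,x}c_{\mu,x+1}\Big).
\]
Using $\alpha_x^2\delta$ in place of $\delta$ at site $x$ in \eqref{eq:W} discretizes $H(\alpha)$. Each site then has its own transfer matrix $\mathcal T_x$. H\"older's inequality $|\Tr\prod_x\mathcal T_x|\le\prod_x\|\mathcal T_x\|_\ell$ becomes, as $t\to\infty$,
\[
\Tr e^{-\beta H(\alpha)}\le\prod_x\big(\Tr e^{-\beta\alpha_x^2H_\ell}\big)^{1/\ell}.
\]
Letting $\beta\to\infty$ shows that $H(\alpha)\ge\ell^{-1}E_0(\ell)\sum_x\alpha_x^2$.

Choose $\alpha_x=\sin(\pi x/n)$ for $1\le x\le n-1$, and $\alpha_x=0$ otherwise. Then $H(\alpha)$ is a fixed operator on the sites $1,\dots,n-1$, and letting $\ell\to\infty$ gives $H(\alpha)\ge0$. Evaluate this operator in the maximally mixed ground state of $H_n$, which is translation invariant. Let $u$ and $v$ be the expectations of $h_x$ and of $\sum_\mu c_{\mu,x}c_{\mu,x+1}$ in that state. Since $\sum_x\alpha_x^2=n/2$ and $\sum_x\alpha_x\alpha_{x+1}=(n/2)\cos(\pi/n)$, we get $u\ge v\cos(\pi/n)$. As $|v|\le J$,
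\[
E_0(n)=n(u-v)\ge-nJ\big(1-\cos(\pi/n)\big)\ge-\gamma/n.\qedhere
\]
\end{proof}

Now $\Tr X_w(\beta)$ is the expectation of $e^{-\beta H_{2w}}$ in the vector that corresponds to the identity operator. The spectral theorem and Lemma~\ref{lem:energy} therefore give
\begin{equation}\label{eq:timemon}
\Tr X_w(\beta')\le e^{\gamma(\beta'-\beta)/(2w)}\,\Tr X_w(\beta)\qquad\text{for }\beta'\ge\beta.
\end{equation}
The next lemma is the counterpart of \eqref{eq:timemon} in the spatial direction.

\begin{lemma}\label{lem:space}
If $w$ is even and $w'\ge w$, then
\begin{equation}
\Tr X_{w'}(\beta)\le e^{(w'-w)g(2\beta)}\,\Tr X_w(\beta)\qquad\text{and}\qquad
\|X_{w'}(\beta)\|\le\|X_w(\beta)\|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k\ge1$. Let $\mathcal T$ be the transfer matrix with $m=2kt$ time steps, and set
\[
\xi=\sum_{\ba^1,\dots,\ba^k\in I^t}s(\ba^1)\cdots s(\ba^k)\,
\big|\ba^1\,\bar\ba^1\cdots\ba^k\,\bar\ba^k\big\rangle.
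\]
By \eqref{eq:sym} and \eqref{eq:T}, for every width $v$,
\[
\Tr\Big(\sum_{\ba,\bb\in I^t}R_v^{\ba\bb}(R_v^{\ba\bb})^T\Big)^k=\langle\xi,\mathcal T^v\xi\rangle.
\]
Since $\mathcal T$ is symmetric and $w$ is even,
\[
\langle\xi,\mathcal T^{w'}\xi\rangle\le\|\mathcal T\|^{w'-w}\langle\xi,\mathcal T^w\xi\rangle.
\]
Moreover, $\|\mathcal T\|\le(\Tr M_\ell^{2kt})^{1/\ell}$ for every even $\ell$. Let $t\to\infty$ and then $\ell\to\infty$ to obtain
\[
\Tr X_{w'}(\beta)^k\le e^{(w'-w)g(2k\beta)}\,\Tr X_w(\beta)^k.
\]
The case $k=1$ is the first claim. For the second, take $k$-th roots, use $g\le\log q$, and let $k\to\infty$.
\end{proof}

\subsection{Doubling length and time}\label{subsec:doubling}

We now apply \eqref{eq:timemon} and Lemma~\ref{lem:space} alternately. An alternation between the two transfer directions was used for torus partition functions in the proof of the Haldane gap \cite{OpenAI}. Here we apply it to $\Tr X_w(\beta)$, which is the partition function of two $w\times\beta$ rectangles glued along their boundaries. At a critical point, the four conical points of this surface are expected to produce a power of $w$ \cite{CP}.

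For $x\ge1$ define
\begin{equation}
\Lambda(x)=\sum_{j\ge0:\ 2^j\le x}\big(1+2^jg(2^j)\big).
\end{equation}
Since $g$ is non-increasing, each term is at most twice the preceding one. Hence $\Lambda(2x)\le3\Lambda(x)$.

\begin{prop}\label{prop:X}
There is a constant $C_1$, depending only on $q$ and $J$, such that $K(x)=e^{C_1\Lambda(x)}$ satisfies, for all $w\ge1$,
\begin{align}
\Tr X_w(\beta)&\le K(w)&&\text{if } w/2\le\beta\le w,\label{eq:Xtr}\\
\|X_w(\beta)\|&\le K(\max\{\beta,1\})&&\text{if } 0\le\beta\le w.\label{eq:Xop}
\end{align}
Under Assumption~\ref{ass} we have $K(x)\le(2x)^{C(1+\kappa)}$.
\end{prop}

\begin{proof}
For $w\le3$ and $\beta\le3$ we have $\Tr X_w(\beta)\le q^3e^{18J}$. For $j\ge1$ put $N_j=\Tr X_{2^j}(2^j)$. Given $w\ge4$ and $w/2\le\beta\le w$, choose $j\ge1$ with $2^{j+1}\le w<2^{j+2}$. Then $\beta\ge2^j$, so \eqref{eq:timemon} and Lemma~\ref{lem:space} give
\[
\Tr X_w(\beta)\le e^{\gamma/2}\,\Tr X_w(2^j)\le\exp\big(\gamma/2+3\cdot2^jg(2^{j+1})\big)\,N_j.
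\]
The case $w=\beta=2^{j+1}$ bounds $N_{j+1}$ in terms of $N_j$. Iterating, we find
\[
\log\Tr X_w(\beta)\le\log N_1+\sum_{i=1}^j\big(\gamma/2+3\cdot2^ig(2^{i+1})\big)\le C\Lambda(w).
\]
This proves \eqref{eq:Xtr}.

We turn to \eqref{eq:Xop}. If $\beta\le2$, then Lemma~\ref{lem:space} bounds $\|X_w(\beta)\|$ by the larger of $\|X_1(\beta)\|$ and $\|X_2(\beta)\|$, and hence by a constant. If $\beta>2$, let $w_0=\min\{w,2\lceil\beta/2\rceil\}$. Then $\beta\le w_0\le2\beta$, and either $w_0=w$ or $w_0$ is even. In both cases
\[
\|X_w(\beta)\|\le\|X_{w_0}(\beta)\|\le\Tr X_{w_0}(\beta)\le e^{C\Lambda(2\beta)}\le e^{3C\Lambda(\beta)}.
\]
Finally, Assumption~\ref{ass} gives $\Lambda(x)\le(1+\kappa)\log_2(2x)$.
\end{proof}

\section{The Entanglement Bound and the Algorithm}\label{sec:proof}

Theorem~\ref{thm:ent} is now immediate. For Theorem~\ref{thm:alg} we need two more lemmas. Lemma~\ref{lem:traj} shows that the folded evolution of a projection stays weakly entangled, and that the final entanglement has a bound independent of the projection. Lemma~\ref{lem:merge} uses this to select the states of a block that are kept.

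\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Write $\psi=e^{-wH_n}\varphi$. Then $\|\varphi\|\le e^{wE}$. Since $n-w\ge w$, inequality \eqref{eq:b2} with $\beta=w$ and Proposition~\ref{prop:X} give $\|\psi\|_{1,A}\le K(w)e^{wE}$.
\end{proof}

For a vector $v$ on $m\ge2$ sites, write
\[
\cn{v}=\max_{1\le j<m}\|v\|_{1,\{1,\dots,j\}}.
\]
This is at least the Euclidean norm of $v$. We apply this notation, and the notion of an MPS, to operators on $w$ sites by regarding them as vectors on $2w$ sites.

\begin{lemma}\label{lem:traj}
Let $P$ be an orthogonal projection on $w$ sites. Then
\begin{equation}\label{eq:traj}
\cn{\Phi_w^s(P)}\le e^{\gamma/2}K(w)\cn{P}\qquad\text{for }0\le s\le w,
\end{equation}
and
\begin{equation}\label{eq:end}
\|\Phi_w^w(P)\|_2\le K(w),\qquad \cn{\Phi_w^w(P)}\le K(w)^2.
\end{equation}
\end{lemma}

\begin{proof}
A cut divides the ring of $2w$ sites into two arcs. Let $A$ be a shortest one, of length $\ell\le w$. We apply Lemma~\ref{lem:block} to $A$ and estimate the right-hand sides by Proposition~\ref{prop:X}.

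If $s\le\ell$, then \eqref{eq:b3} gives $\|\Phi_w^s(P)\|_{1,A}\le K(w)\|P\|_{1,A}$. If $s>\ell$, then \eqref{eq:b2} with $\beta=\ell$ and Lemma~\ref{lem:energy} give
\[
\|\Phi_w^s(P)\|_{1,A}\le K(w)\|\Phi_w^{s-\ell}(P)\|_2\le e^{\gamma/2}K(w)\|P\|_2.
\]
This proves \eqref{eq:traj}.

Since $\Phi_w^s$ is a positive map, $0\le\Phi_w^s(P)\le X_w(s)$. Therefore
\[
\|\Phi_w^s(P)\|_2\le\Tr X_w(s)\le K(w)\qquad\text{for } w/2\le s\le w.
\]
Now \eqref{eq:b2} with $\beta=\ell/2$ yields $\|\Phi_w^w(P)\|_{1,A}\le K(w)\|\Phi_w^{w-\ell/2}(P)\|_2\le K(w)^2$.
\end{proof}

Call $V\subset(\R^q)^{\otimes w}$ a \emph{$D$-subspace} if it is given by a chain
\[
V^{(0)}=\R,\qquad V^{(j)}\subset V^{(j-1)}\otimes\R^q,\qquad V^{(w)}=V,\qquad \dim V^{(j)}\le D.
\]
We store it through the matrices of these inclusions in orthonormal bases, and we use the same letter for its complexification. Three properties follow from the definition.
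\begin{enumerate}
\item The tensor product of two $D$-subspaces is a $D^2$-subspace.
\item A $D$-subspace has an orthonormal basis $(v_i)$ of MPS of bond dimension $D$. Its projection $P=\sum_iv_i\otimes\vartheta v_i$ is also an MPS of bond dimension $D$, so $\cn{P}\le\sqrt D\,\|P\|_2\le D$.
\item If a real operator $Z$ on $w$ sites is an MPS of bond dimension $D$, then its range is a $D$-subspace. The spaces $V^{(j)}$ are the spans of the left Schmidt vectors.
\end{enumerate}
Each of these conversions takes polynomial time \cite{Sch}.

Since $e_0$ is unknown, the algorithm works with a guess $e'$ and uses the operators $H_{2w}-2we'$. Call the guess \emph{good} if $|e'-e_0|\le n^{-2}$. Let $K\ge K(n)$ be a known upper bound.

\begin{lemma}\label{lem:merge}
Let $\eta\in(0,1)$. There is an explicit integer $D$ with $q\le D\le(nK/\eta)^C$ and the following property. Suppose we are given a good guess $e'$ and a $D^2$-subspace on $w\le n/2$ sites, with projection $P'$. Then in $(nK/\eta)^C$ operations we can compute a $D$-subspace whose projection $P$ satisfies
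\begin{equation}\label{eq:merge}
\|(1-P)\,\Phi_w^w(P')\,(1-P)\|\le\eta.
\end{equation}
\end{lemma}

\begin{proof}
Set $\alpha=\eta^2/(32n^2K^2)$ and $D=\max\{q,\lceil9K^2/\alpha^2\rceil\}$. Let $G=H_{2w}-2we'$. In our normalization $|e'|\le n^{-2}$, and $2w\le n$. So Lemma~\ref{lem:energy} gives $G\ge-(\gamma+1)/(2w)$. For $0\le s\le w$, the operator $e^{-sG}$ is $\Phi_w^s$ multiplied by a number in $[1/2,2]$. By \eqref{eq:traj} and property (2),
\[
\cn{e^{-sG}P'}\le2e^{\gamma/2}KD^2\qquad\text{for }0\le s\le w.
\]
Let $Y=e^{-wG}P'$. Lemma~\ref{lem:evol}, with $\beta=w$, $\Gamma=(\gamma+1)/2$ and $B=CnKD^2$, computes an MPS $U$ with $\|U-Y\|_2\le\eta/4$ in the stated number of operations.

The bond dimension of $U$ may be much larger than $D$. However, \eqref{eq:end} gives $\|U\|_2\le3K$ and $\cn{Y}\le2K^2$, and these bounds do not involve $D$. Let $Z=S_\alpha U$, where $S_\alpha$ is the soft thresholding map of the Appendix. By Lemma~\ref{lem:soft}, $Z$ has bond dimension at most $9K^2/\alpha^2\le D$, and
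\[
\|Z-Y\|_2\le\|U-Y\|_2+\|S_\alpha Y-Y\|_2\le\frac\eta4+n\sqrt{2\alpha K^2}=\frac\eta2.
\]
Let $P$ be the projection onto the range of $Z$. Then $(1-P)Z=0$, and hence
\[
\|(1-P)\Phi_w^w(P')\|_2\le2\|(1-P)(Y-Z)\|_2\le\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Take $K=(2n)^{C(1+\kappa)}$ from Proposition~\ref{prop:X}, and set
\begin{equation}
E=\frac{b\log n}{n},\qquad \rho=E+\frac\gamma n,\qquad \eta=\frac{\varepsilon^2e^{-3n\rho}}{n^2K}.
\end{equation}
Assume first that we have a good guess $e'$. We define $D$-subspaces $V_w$, with projections $P_w$, recursively. Let $V_1=\R^q$. For $2\le w\le n/2$, put $w_1=\lfloor w/2\rfloor$ and $w_2=\lceil w/2\rceil$, and obtain $V_w$ by applying Lemma~\ref{lem:merge} to $V_{w_1}\otimes V_{w_2}$. Computing $V_{n/2}$ takes fewer than $n$ such steps. The algorithm returns the product basis of $V_{n/2}\otimes V_{n/2}$.

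To estimate the error, let $\varepsilon_w$ be the supremum of $\|(1-P_w)\psi\|$ over unit vectors $\psi\in\cS_n(E)$, where $P_w$ acts on an arc of length $w$. By translation invariance, the choice of arc does not matter. Clearly $\varepsilon_1=0$.

Let $w\ge2$ and $P'=P_{w_1}\otimes P_{w_2}$. Write a unit vector $\psi\in\cS_n(E)$ as $\psi=e^{-wH_n}\varphi$, where $\varphi\in\cS_n(E)$ and $\|\varphi\|\le e^{wE}$. Then
\[
(1-P_w)\psi=(1-P_w)e^{-wH_n}P'\varphi+(1-P_w)e^{-wH_n}(1-P')\varphi.
\]
By \eqref{eq:b1}, \eqref{eq:merge} and \eqref{eq:Xop}, the first term has norm at most $\sqrt{\eta K}\,\|\varphi\|$. For the second, Lemma~\ref{lem:energy} gives $\|e^{-wH_n}\|\le e^{\gamma w/n}$, while $\|(1-P')\varphi\|\le(\varepsilon_{w_1}+\varepsilon_{w_2})\|\varphi\|$. Therefore
\begin{equation}
\varepsilon_w\le e^{w\rho}\big(\sqrt{\eta K}+\varepsilon_{w_1}+\varepsilon_{w_2}\big).
\end{equation}
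Since $w_1+w_2=w$ and $w_1,w_2\le2w/3$, induction yields
\[
\varepsilon_w\le(w-1)\sqrt{\eta K}\,e^{3w\rho}.
\]
Every unit vector in $\cS_n(E)$ is thus within $2\varepsilon_{n/2}\le n\sqrt{\eta K}\,e^{3n\rho/2}=\varepsilon$ of $V_{n/2}\otimes V_{n/2}$. The number of operations is at most $n(nK/\eta)^C$, which is of the form \eqref{eq:time}.

It remains to find a good guess. For the original Hamiltonian $|e_0|\le J$, so the set $n^{-2}\Z\cap[-J,J]$ contains one. Run the procedure for every element of this set, and discard any run that exceeds the above bound on the number of operations. Return the union of the remaining lists. Its span contains the subspace produced by a good guess, and the total cost is again of the form \eqref{eq:time}.
\end{proof}

\begin{rem}\label{rem:general}
Assumption~\ref{ass} was used only to estimate $\Lambda$. For every chain \eqref{eq:H} and even $n$, the proofs give $\cN_A(\psi)\le C\Lambda(w)+2wE$. Given an upper bound $\bar\Lambda\ge\Lambda(n)$, they also give an algorithm for $\cS_n(E)$ with running time $\varepsilon^{-C}e^{C(\bar\Lambda+nE)}$. For example, if $g(\beta)=O(\beta^{-1}\log^k\beta)$, then the ground state energy can be computed within $\varepsilon$ in $\varepsilon^{-C}e^{O(\log^{k+1}n)}$ operations.
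\end{rem}

\appendix

\section{On Soft Thresholding and Imaginary-Time Evolution}

The usual truncation of an MPS can amplify errors that are already present, which makes repeated truncations hard to control. Soft thresholding does not have this defect. The construction and the properties in Lemma~\ref{lem:soft} are due to Bachmayr and Schneider \cite{BS}. We include short proofs in the form needed above.

\subsection{Soft thresholding}

Consider real vectors on $m\ge2$ sites, and fix $\alpha>0$. If $v=\sum_i\sigma_i\,l_i\otimes r_i$ is a Schmidt decomposition at the $j$-th cut, put
\[
S_{\alpha,j}v=\sum_i\max\{\sigma_i-\alpha,0\}\,l_i\otimes r_i.
\]
Define $S_\alpha=S_{\alpha,m-1}\circ\dots\circ S_{\alpha,1}$. On an MPS, this map is computed in polynomial time by a sweep of singular value decompositions.

\begin{lemma}\label{lem:soft}
For all $u$ and $v$,
\begin{equation}
\|S_\alpha u-S_\alpha v\|\le\|u-v\|,\qquad \|S_\alpha v-v\|\le m\sqrt{\alpha\cn{v}}.
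\end{equation}
Moreover, $S_\alpha v$ has bond dimension at most $\|v\|^2/\alpha^2$.
\end{lemma}

\begin{proof}
The vector $S_{\alpha,j}v$ minimizes $\frac12\|z-v\|^2+\alpha\|z\|_{1,\{1,\dots,j\}}$ over $z$. So $S_{\alpha,j}$ is the proximal map of a convex function, and such maps are non-expansive; see \cite[Proposition~3.2]{BS}. This gives the first inequality.

Next, $S_{\alpha,j}v$ can be obtained from $v$ by a contraction acting on the sites $1,\dots,j$. It can also be obtained by a contraction acting on the other sites. For any given cut, one of these two contractions acts on a single side. Hence $S_{\alpha,j}$ increases neither the norm, nor the Schmidt rank, nor the sum of the Schmidt coefficients at any cut.

Since $\sum_i\min\{\sigma_i,\alpha\}^2\le\alpha\sum_i\sigma_i$, each of the $m-1$ steps moves the vector by at most $\sqrt{\alpha\cn{v}}$. At step $j$, at most $\|v\|^2/\alpha^2$ Schmidt coefficients survive, and later steps do not increase their number.
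\end{proof}

\subsection{Imaginary-time evolution}

The next lemma says that a weakly entangled trajectory can be computed efficiently, provided that the semigroup is bounded.

\begin{lemma}\label{lem:evol}
Let $G$ be a Hamiltonian of the form \eqref{eq:H} on a ring of $m$ sites. Let $\beta>0$ and $\Gamma\ge0$, and suppose that $G\ge-\Gamma/\beta$. Let $v_0$ be a real MPS, and put $v_s=e^{-sG}v_0$. Suppose that $B\ge2$ is an upper bound for $m$, $\beta$, $\|G\|$, the bond dimension of $v_0$, and $\sup_{0\le s\le\beta}\cn{v_s}$. Then for $\eta\in(0,1)$ one can compute an MPS within distance $\eta$ of $v_\beta$ in $(e^\Gamma B/\eta)^C$ operations.
\end{lemma}

\begin{proof}
Put $N=\lceil2e^\Gamma B^5/\eta\rceil$ and $\tau=\beta/N$. Choose $\alpha$ so that $e^\Gamma NB^{3/2}\sqrt\alpha=\eta/2$. Define
\[
u_0=v_0,\qquad u_{k+1}=S_\alpha\big((1-\tau G)u_k\big).
\]
Since $\tau\|G\|\le1$, we have $\|1-\tau G\|\le1+\Gamma/N\le2$ and $\|1-\tau G-e^{-\tau G}\|\le\tau^2B^2$. Let $d_k=\|u_k-v_{k\tau}\|$. By Lemma~\ref{lem:soft},
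\begin{align*}
d_{k+1}&\le\|(1-\tau G)u_k-v_{(k+1)\tau}\|+\|S_\alpha v_{(k+1)\tau}-v_{(k+1)\tau}\|\\
&\le(1+\Gamma/N)\,d_k+\tau^2B^3+B^{3/2}\sqrt\alpha.
\end{align*}
It follows that $d_k\le e^\Gamma(B^5/N+NB^{3/2}\sqrt\alpha)\le\eta$ for all $k\le N$.

In particular $\|u_k\|\le B+1$, so $u_{k+1}$ has bond dimension at most $4(B+1)^2/\alpha^2$. The operator $1-\tau G$ is a matrix product operator of bond dimension $O(r)$, including the term that closes the ring. Each of the $N$ steps therefore takes a number of operations polynomial in $B/\alpha$. The output is $u_N$.
\end{proof}

\end{document}
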